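\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage[centertags]{amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof}.\; }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}
\title{An Optimal Coupling for the Range-Renewal Structure\\ of Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_1,a_2,\ldots$ be the partial quotients of a number chosen according to the Gauss measure, and let $S_{n,k}$ be the set of values taken at least $k$ times by $a_1,\ldots,a_n$. We couple this sequence with an i.i.d.\ sequence so that almost surely, for all large $n$ and for all $k\geq1$ at once, the sets $S_{n,k}$ of the two sequences differ in at most one element. The bound one cannot be lowered. This yields the exact error terms in the strong laws of Wu and Xie. For example, $R_n=\sharp S_{n,1}$ satisfies, almost everywhere,
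$$
\limsup_{n\to\infty}\frac{\pm\big(R_n-\sqrt{\pi n/\log2}\,\big)}{n^{1/4}\sqrt{\log\log n}}
=\sqrt{2\sqrt2-2}\,\Big(\frac{\pi}{\log2}\Big)^{1/4}.
$$
We also show that their laws for the values taken exactly $k$ times hold uniformly in $k\leq K_n$ if and only if $K_n=o(n^{1/3}(\log n)^{-2/3})$.
\end{abstract}

\section{Introduction}\label{sec:1}

Among the first $n$ terms of a sequence, let $R_n$ count the distinct values, $R_{n,k}$ the values taken exactly $k$ times, and $R_{n,k+}$ the values taken at least $k$ times. For i.i.d.\ samples from a regularly varying distribution these quantities are well understood. Karlin \cite{Ka} proved strong laws and central limit theorems; see also \cite{CXY}. Functional central limit theorems are due to Durieu and Wang \cite{DW} and to Chebunin and Kovalevskii \cite{CK}. Laws of the iterated logarithm were obtained by Buraczewski, Iksanov and Kotelnikova \cite{BIK} for $R_{n,k+}$, and by Iksanov and Kotelnikova \cite{IKo} for $R_{n,k}$. The basic tool there is Poissonization, which makes the counts of different values independent.

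This tool does not apply directly to the partial quotients of a continued fraction, which are dependent. Using inclusion--exclusion and mixing, Wu and Xie \cite{WX} proved that for almost every number and every fixed $k$,
\begin{equation}\label{eq:WX}
\frac{R_n}{\sqrt n}\to\kappa:=\sqrt{\frac{\pi}{\log2}},\qquad
\frac{R_{n,k}}{R_n}\to r_k:=\frac{\binom{2k}{k}}{(2k-1)4^k},\qquad
\frac{R_{n,k}}{R_{n,k+}}\to\frac1{2k}.
\end{equation}
The preprint version of their paper records the error term $o(n^{-0.0698})$. They also computed the Hausdorff dimensions of level sets of $R_n$, a subject continued in \cite{Lee}. We know of no earlier result on the true size of the fluctuations in (\ref{eq:WX}), or on the case of growing $k$, for continued fractions.

In this paper we show that the dependence changes these statistics by at most one. The partial quotients can be realized together with an i.i.d.\ sequence so that, from some time on, the two values of $R_{n,k+}$ differ by at most $1$ for every $k$, while eventual equality is impossible even for $k=1$. This is Theorem \ref{thm:1}, proved in Section \ref{sec:3}. We deduce that the exact error in each limit of (\ref{eq:WX}) is an explicit multiple of $n^{-1/4}\sqrt{\log\log n}$ (Theorem \ref{thm:2}), and we find the exact range of $k$ in which (\ref{eq:WX}) holds uniformly (Theorem \ref{thm:3}). Both are proved in Section \ref{sec:4}.

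\section{Main Settings and Results}\label{sec:2}

The letters $c,C$ denote positive constants that may change at each occurrence, and $y=O(z)$ means $|y|\leq Cz$. In Section \ref{sec:3} the constants are absolute. A quantity is \emph{negligible} if it is $o(n^{-A})$ for every $A$.

Let $T$ be the Gauss map and $d\mu(y)=dy/((1+y)\log2)$ the Gauss measure. We identify an irrational $\om\in(0,1)$ with its sequence of partial quotients, which we also call \emph{digits}. Put
$$
\pi_x:=\mu(a_1=x)=\log_2\frac{(x+1)^2}{x(x+2)},\qquad \pi_D:=\sum_{x\in D}\pi_x\quad(D\subset\N).
$$
On $\N^\N$, let $\Pn$ be the law of the digits under $\mu$, and $\Pt$ the law of an i.i.d.\ sequence with marginal $(\pi_x)$. For $\om\in\N^\N$, let $N_n(x,\om)$ be the number of occurrences of $x$ among the first $n$ terms, and define
$$
S_{n,k}(\om):=\{x\in\N:N_n(x,\om)\geq k\}.
$$
Thus $R_{n,k+}=\sharp S_{n,k}$, $R_n=R_{n,1+}$ and $R_{n,k}=R_{n,k+}-R_{n,(k+1)+}$. The constants in (\ref{eq:WX}) satisfy
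$$
r_k=\frac{\Gamma(k-\frac12)}{2\sqrt\pi\,k!}\asymp k^{-3/2},\qquad \sum_{j\geq k}r_j=2kr_k .
$$

\begin{thm}\label{thm:1}
\begin{itemize}
\item[{\rm(1)}] There are random sequences $a$ and $b$ on one probability space, with laws $\Pn$ and $\Pt$ respectively, such that almost surely, for all sufficiently large $n$,
\begin{equation}\label{eq:main}
\sharp\big(S_{n,k}(a)\,\triangle\,S_{n,k}(b)\big)\leq1\quad\hbox{for every }k\geq1 .
\end{equation}
In particular $\sup_{k}|R_{n,k+}(a)-R_{n,k+}(b)|\leq1$ for all large $n$.
\item[{\rm(2)}] For any $a$ and $b$ on one probability space with laws $\Pn$ and $\Pt$, almost surely $R_n(a)\neq R_n(b)$ for infinitely many $n$.
\end{itemize}
\end{thm}

\begin{rem}
The same proof applies with Lebesgue measure in place of $\mu$. Since $\sup_{n,k}|R_{n,k+}(a)-R_{n,k+}(b)|$ is almost surely finite, the functional central limit theorems for $R_n$ and $R_{n,k+}$ in \cite{DW,CK} carry over to continued fractions.
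\end{rem}

To treat the three limits in (\ref{eq:WX}) together, let $\varphi:\{0,1,2,\ldots\}\to\mathbb R$ be eventually constant and not identically zero, with $\varphi(0)=0$. Let $\zeta_\lam$ be a Poisson variable of mean $\lam$, and put
$$
G_n:=\sum_{k\geq1}\varphi(k)R_{n,k},\qquad
m_\varphi:=\kappa\sum_{k\geq1}\varphi(k)r_k,\qquad
\sigma_\varphi^2:=\frac1{2\sqrt{\log2}}\int_0^\infty\frac{\mathrm{Var}\,\varphi(\zeta_\lam)}{\lam^{3/2}}\,d\lam>0 .
$$

\begin{thm}\label{thm:2}
For Lebesgue almost all $\om\in(0,1)$ and either choice of sign,
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}\frac{\pm(G_n(\om)-m_\varphi\sqrt n)}{n^{1/4}\sqrt{2\log\log n}}=\sigma_\varphi .
\end{equation}
Under $\mu$, the variable $n^{-1/4}(G_n-m_\varphi\sqrt n)$ converges in law to $N(0,\sigma_\varphi^2)$.
\end{thm}

\begin{rem}
For $\varphi=1_{[1,\infty)}$ we have $G_n=R_n$, $m_\varphi=\kappa$ and $\sigma_\varphi^2=(\sqrt2-1)\kappa$, which gives the formula in the abstract. The functions $\varphi_1=1_{\{k\}}-r_k1_{[1,\infty)}$ and $\varphi_2=1_{\{k\}}-\frac1{2k}1_{[k,\infty)}$ have $m_{\varphi_1}=m_{\varphi_2}=0$. Hence, almost everywhere,
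\begin{align*}
\limsup_{n\to\infty}\frac{\pm n^{1/4}}{\sqrt{2\log\log n}}\Big(\frac{R_{n,k}}{R_n}-r_k\Big)&=\frac{\sigma_{\varphi_1}}{\kappa},\\
\limsup_{n\to\infty}\frac{\pm n^{1/4}}{\sqrt{2\log\log n}}\Big(\frac{R_{n,k}}{R_{n,k+}}-\frac1{2k}\Big)&=\frac{\sigma_{\varphi_2}}{2kr_k\kappa}.
\end{align*}
\end{rem}

\begin{thm}\label{thm:3}
Let $(K_n)$ be any sequence of positive integers. If $K_n=o(n^{1/3}(\log n)^{-2/3})$, then for Lebesgue almost all $\om\in(0,1)$
\begin{equation}\label{eq:unif}
\max_{k\leq K_n}\Big|\frac{R_{n,k}}{r_kR_n}-1\Big|\to0
\quad\hbox{and}\quad
\max_{k\leq K_n}\Big|\frac{2kR_{n,k}}{R_{n,k+}}-1\Big|\to0
\end{equation}
(with $0/0:=0$). Otherwise both relations fail for almost all $\om$.
\end{thm}

The exponent $1/3$ is expected from the independent case, where a single count $R_{n,k}$ with $k\sim cn^{1/3}$ has a Poisson limit \cite{BDM}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

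We cut the time interval $(n,2n]$ into blocks of length slightly above $n^{1/2}$, and we call a digit large if it exceeds a threshold slightly below $n^{1/4}$. The remaining digits need no coupling, since their counts are well separated from each other. We arrange that $a$ and $b$ have the same multiset of large digits in each block. Then (\ref{eq:main}) can fail only if two digits reach the same count within one block, so we also match the positions of such digits. When two of these positions are very close, the two laws really differ, and we leave one position unmatched.

For independent trials, the counts of rare values admit a Poisson approximation whose error does not grow with the number of trials. This goes back to Prokhorov and Le Cam \cite{LC}, and is used for occupancy counts in \cite{BG}. Lemma \ref{lem:local} below is a pointwise estimate of this kind for continued fractions, with some positions prescribed.

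\subsection{Some facts on transfer operators and Poisson means}

We work in the space of complex Lipschitz functions on $[0,1]$, with norm $\sup|f|+\mathrm{Lip}(f)$. Put
$$
P_x(y):=\frac{1+y}{(x+y)(x+y+1)},\qquad \cL_xf(y):=P_x(y)f\Big(\frac1{x+y}\Big),\qquad \cL:=\sum_{x\geq1}\cL_x,
$$
and $\Pi f:=\mu(f)1$. The Gauss--Kuzmin--L\'evy theorem on this space \cite[Ch.~2]{IK} states that $\|\cL^g-\Pi\|\leq C\tau_0^g$ for some $\tau_0<1$ and all $g\geq0$.

Let $\hL_x:=\cL_x/\pi_x$ and $\hL_\infty f(y):=(\log2)(1+y)f(0)$. The function $P_x(y)/\pi_x-(1+y)\log2$ has norm $O(1/x)$, and $f(1/(x+y))-f(0)$ has norm at most $2\|f\|/x$. Hence
\begin{equation}\label{eq:hat}
\|\hL_x-\hL_\infty\|\leq C/x,\qquad \|\hL_x\|\leq C,\qquad \mu(\hL_x1)=1 .
\end{equation}

Let $\cH$ be the set of probability densities with respect to $\mu$ that are proportional to
$$
\frac{1+y}{(1+sy)(1+s'y)}\qquad\hbox{for some }s,s'\in[0,1].
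$$
It is bounded in norm, and it contains the densities of $\mu$ and of Lebesgue measure. For $h\in\cH$, let $\Pn_h$ be the law of the digits under $h\,d\mu$. A change of variables gives
\begin{equation}\label{eq:cyl}
\Pn_h(a_1=x_1,\ldots,a_n=x_n)=\mu(\cL_{x_n}\cdots\cL_{x_1}h),
\end{equation}
and given this event, the density of $T^n\om$ is proportional to $\cL_{x_n}\cdots\cL_{x_1}h$. Up to a constant factor, $\cL_x$ replaces $(s,s')$ by $(\frac1{x+s},\frac1{x+s'})$. So, given any initial digits, the remaining digits have law $\Pn_{h'}$ for some $h'\in\cH$.

All the operator statements above hold trivially for $\Pt$, if we take the space to be $\mathbb C$, with $\cL_x=\pi_x$ and $\hL_\infty=h=1$. The arguments based on them therefore apply to $\Pt$ as well.

The next lemma is the usual starting point of the Nagaev--Guivarc'h method; see \cite{HH}.

\begin{lem}\label{lem:pert}
There are $\alpha_0>0$ and $\tau<1$ with the following property. For every operator $A$ with $\|A\|\leq\alpha_0$, there is a complex number $\theta=\mu(A1)+O(\|A\|^2)$ such that
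$$
\|e^{-g\theta}(\cL+A)^g-\Pi\|\leq C(\|A\|+\tau^g),\qquad g\geq0.
$$
\end{lem}

\pf Fix $\tau_0<\tau_1<\tau<1$. Outside the disc of radius $\tau_1$ about $0$ and a small disc about $1$, the resolvent of $\cL+A$ exists and differs from that of $\cL$ by $O(\|A\|)$. Integrating over the two circles gives $(\cL+A)^g=\lam^g\Pi_A+O(\tau_1^g)$, where $\Pi_A=\Pi+O(\|A\|)$ is a projection of rank one. The eigenfunction $f=\Pi_A1=1+O(\|A\|)$ satisfies $(\lam-1)\mu(f)=\mu(Af)$, because $\mu\circ\cL=\mu$. Hence $\lam=1+\mu(A1)+O(\|A\|^2)$. Take $\theta=\log\lam$, with $\alpha_0$ so small that $\tau_1/|\lam|\leq\tau$. \qed

\begin{lem}\label{lem:conc}
Let $N_n(D)=\sum_{x\in D}N_n(x)$ and $0<v\leq\sqrt{n\pi_D}$. Under $\Pt$ and under every $\Pn_h$, the event $|N_n(D)-n\pi_D|>v\sqrt{n\pi_D}$ has probability at most $Ce^{-cv^2}$.
\end{lem}

\pf For small real $s$, let $A=(e^s-1)\sum_{x\in D}\cL_x$, so that $\|A\|\leq C|s|\pi_D$. By (\ref{eq:cyl}) and Lemma \ref{lem:pert},
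$$
\E e^{sN_n(D)}=\mu((\cL+A)^nh)\leq C\exp(sn\pi_D+Cs^2n\pi_D).
$$
Apply Markov's inequality with $s=\pm c'v/\sqrt{n\pi_D}$, for a small constant $c'$. \qed

We also need the Poissonized model. Let $(N_t^*(x))_{t\geq0}$, $x\in\N$, be independent Poisson processes with rates $\pi_x$. Let $R^*_{t,k}$ and $R^*_{t,k+}$ count the $x$ with $N^*_t(x)=k$ and $N_t^*(x)\geq k$ respectively.

Suppose that $F$ has finite total variation $V(F)$ on $(0,\infty)$ and that $F(\lam)=O(\lam)$ near $0$. We have $\pi_x=1/(\xi_x^2\log2)$ for some $\xi_x\in[x,x+1]$. Comparison with the integral of $F(t/(\xi^2\log2))$ over $\xi>0$ therefore gives
\begin{equation}\label{eq:sum}
\Big|\sum_{x\geq1}F(t\pi_x)-\frac{\sqrt t}{2\sqrt{\log2}}\int_0^\infty\frac{F(\lam)}{\lam^{3/2}}\,d\lam\Big|\leq2V(F).
\end{equation}
The function $e^{-\lam}\lam^k/k!$ has variation $O(k^{-1/2})$, and the probability that $\zeta_\lam\geq k$ has variation $1$. Thus, uniformly in $t>0$ and $k\geq1$,
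\begin{gather}
\E R^*_{t,k}=\kappa r_k\sqrt t+O(k^{-1/2}),\qquad \E R^*_{t,k+}=2k\kappa r_k\sqrt t+O(1),\label{eq:mean}\\
\frac{d}{dt}\E R^*_{t,k+}=\frac kt\,\E R^*_{t,k}\leq C\Big(\frac1{\sqrt{tk}}+\frac{\sqrt k}{t}\Big).\label{eq:rate}
\end{gather}
Finally, if $Y$ is a Poisson variable or a sum of independent indicators, Chernoff's bound gives
\begin{equation}\label{eq:chern}
\mathrm{Prob}(Y\geq v)\leq(e\,\E Y/v)^v,\qquad v>0 .
\end{equation}

\subsection{Estimating the probability of a block}

From here to the end of Section \ref{sec:coupling}, $n$ is a large power of $2$, and $L$ is the power of $2$ with $n^{0.503}\leq L<2n^{0.503}$. We put
$$
M:=\lfloor n^{0.249}\rfloor,\qquad d:=(\log n)^2,\qquad \vep:=\sum_{x\geq M}\pi_x\asymp\frac1M .
$$
A digit is \emph{large} if it is at least $M$.

\begin{lem}\label{lem:local}
Let $x_1,\ldots,x_m,y_1,\ldots,y_\ell$ be large digits, not necessarily distinct, with
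$$
0\leq\ell\leq n^{0.03},\qquad |m+\ell-L\vep|\leq\sqrt{L\vep}\,\log n .
$$
Let $0=t_0<t_1<\cdots<t_{\ell+1}=L+1$. Let $E$ be the event that position $t_j$ carries $y_j$ for $1\leq j\leq\ell$, and that the large digits at the other positions of $[1,L]$ form exactly the multiset $\{x_1,\ldots,x_m\}$. Call a gap $t_{j+1}-t_j$ short if it is at most $d$. Then, uniformly in $h\in\cH$,
$$
\frac{\Pn_h(E)}{\Pt(E)}=
\begin{cases}
1+O(d/M)&\hbox{if no gap is short},\\
O(1)&\hbox{if at most four gaps are short}.
\end{cases}
$$
\end{lem}

\pf Let $m_x$ be the multiplicity of $x$ among the $x_i$, let $g_j=t_{j+1}-t_j-1$, and put
$$
W:=e^{-L\vep}\prod_{j=1}^\ell\pi_{y_j}\prod_{x\geq M}\frac{(L\pi_x)^{m_x}}{m_x!}.
$$
For $w\in\mathbb C^m$ define
$$
\cK:=\sum_{x<M}\cL_x+\frac1L\sum_{i=1}^mw_i\hL_{x_i},\qquad
F(w):=\mu\big(\cK^{g_\ell}\hL_{y_\ell}\cK^{g_{\ell-1}}\cdots\hL_{y_1}\cK^{g_0}h\big).
$$
In the coefficient of $w_1\cdots w_m$ in the polynomial $F$, each word of $E$ is counted $\prod_xm_x!$ times. So (\ref{eq:cyl}) gives
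$$
\Pn_h(E)=We^{L\vep}\,\partial_1\cdots\partial_mF(0).
$$

We write this derivative as an average. Let $\eta=2e^{\mathrm i\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $[0,2\pi]$. Then $\E\eta=1$ and $\E\eta^j=0$ for $j\geq2$. It follows that $\E[e^{-\eta}f(\eta)]=f'(0)$ for every entire function $f$. With independent copies $\eta_1,\ldots,\eta_m$ of $\eta$, we obtain
\begin{equation}\label{eq:rep}
\frac{\Pn_h(E)}{W}=\E\big[e^{-Z}F(\eta_1,\ldots,\eta_m)\big],\qquad Z:=\sum_{i=1}^m\eta_i-L\vep .
\end{equation}

Take $w_i=\eta_i$ and write $\cK=\cL+A$, so that $A=L^{-1}\sum_i\eta_i\hL_{x_i}-\sum_{x\geq M}\pi_x\hL_x$. By (\ref{eq:hat}) and $m\leq2L\vep$,
$$
\mu(A1)=\frac ZL,\qquad A=\frac ZL\hL_\infty+O(\vep^2),\qquad
\alpha:=\|A\|\leq C\Big(\frac{|Z|}L+\vep^2\Big)\leq C\vep .
$$
Lemma \ref{lem:pert} gives $\cK^{g_j}=e^{g_j\theta}(\Pi+\Delta_j)$ with $\|\Delta_j\|\leq C(\alpha+\tau^{g_j})$. Hence $e^{-Z}F=e^{(L-\ell)\theta-Z}B$, where
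$$
(L-\ell)\theta-Z=O(L\alpha^2+\ell\alpha),\qquad
B:=\mu\big((\Pi+\Delta_\ell)\hL_{y_\ell}\cdots\hL_{y_1}(\Pi+\Delta_0)h\big).
$$
Expand $B$. Since $\Pi\hL_y\Pi=\Pi$, each run of consecutive factors $\Pi$ collapses to a single $\Pi$. The term with no $\Delta_j$ equals $1$. The term containing exactly the $\Delta_j$ with $j\in I\neq\emptyset$ has modulus at most $\prod_{j\in I}(C\|\Delta_j\|)$. Therefore
$$
|B-1|\leq\exp\Big(C(\ell+1)\alpha+C\sum_{j=0}^\ell\tau^{g_j}\Big)-1 .
$$
Our parameters satisfy $L\vep^4\leq\vep$ and $(\ell+1)^2/L\leq\vep$, so
$$
L\alpha^2+(\ell+1)\alpha\leq2L\alpha^2+(\ell+1)^2/L\leq C(|Z|^2/L+\vep).
$$
The gaps that are not short contribute a negligible amount to $\sum_j\tau^{g_j}$. If there are $j_0$ short gaps, we conclude that
\begin{equation}\label{eq:point}
|e^{-Z}F-1|\leq\exp\big(C(|Z|^2/L+\vep+j_0)\big)-1 .
\end{equation}

Now $|\E Z|=|m-L\vep|\leq2\sqrt{L\vep d}$. By Hoeffding's inequality for the real and imaginary parts, $Y:=|Z-\E Z|/\sqrt{L\vep}$ exceeds $v$ with probability at most $4e^{-cv^2}$. Since $|Z|^2/L\leq\vep(8d+2Y^2)$, we get $\E e^{C|Z|^2/L}=1+O(\vep d)$. By (\ref{eq:rep}) and (\ref{eq:point}), $\Pn_h(E)/W$ is $1+O(d/M)$ if $j_0=0$, and $O(1)$ if $j_0\leq4$.

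The same computation applies to $\Pt$. As $\Pt(E)$ does not depend on the positions $t_j$, we may evaluate it at positions with no short gap. Thus $\Pt(E)/W=1+O(d/M)$ in every case. \qed

\subsection{Estimating the number of contested digits}

Let $z=(z_x)_{x\geq M}$ be a finitely supported vector of non-negative integers. It represents the counts of the large digits before a block. Given a word of length $L$, let $\nu=(\nu_x)_{x\geq M}$ be the counts of the large digits in it. We say that $x$ \emph{crosses the level} $k$ if $z_x<k\leq z_x+\nu_x$. A large digit is \emph{contested} if it crosses a level that is also crossed by another large digit. Put
$$
\ell=\ell(z,\nu):=\sum_{x\ \mathrm{contested}}\nu_x,\qquad
\beta(z):=\Pt\big(\ell(z,\nu)>n^{0.03}\big).
$$

\begin{lem}\label{lem:few}
Let $b$ have law $\Pt$ and let $z=(N_t(x,b))_{x\geq M}$. Then $\E\beta(z)$ is negligible, uniformly in $n\leq t\leq2n-L$.
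\end{lem}

\pf Replace the sample sizes $t$ and $L$ by independent Poisson variables with these means. They equal $t$ and $L$ with probability at least $c/n$. So it suffices to show that $\ell>n^{0.03}$ has negligible probability when $z_x=N_t^*(x)$ and $\nu_x=N^*_{t+L}(x)-N_t^*(x)$. Different digits are now independent.

Put $K=10n/M^2$ and $u=n^{0.0055}$, so that $L/M^2=o(u)$. Apply (\ref{eq:chern}) with $\pi_x\leq1/(x^2\log2)$ and sum over $x\geq M$. This shows that, outside an event of negligible probability, every large digit has $\nu_x\leq u$ and $z_x+\nu_x\leq K$.

Let $\rho_k$ be the expected number of large digits crossing $k$. By (\ref{eq:rate}), $\rho_k\leq CL((nk)^{-1/2}+\sqrt k/n)$. Hence
$$
\max_{k\leq K}\rho_k=o(u),\qquad
\Lambda:=\sum_{k\leq K}\rho_k^2\leq CL^2\Big(\frac{\log n}n+\frac1{M^4}\Big)=o(u^2).
$$
By (\ref{eq:chern}) again, up to negligible probability no level $k\leq K$ is crossed by more than $u$ large digits.

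Join two large digits by an edge if they cross a common level $k\leq K$. The expected number of edges is at most $\Lambda$, and vertex-disjoint edges occur independently. So a matching with $j$ edges exists with probability at most $\Lambda^j/j!$, which is negligible for $j=\lceil u^2\rceil$.

Outside all these exceptional events, the degrees are at most $u^2$, and a maximal matching covers at most $2u^2$ vertices. Every contested digit is a neighbour of a covered vertex. Thus there are at most $2u^4$ contested digits, and $\ell\leq2u^5<n^{0.03}$. \qed

\subsection{Estimating the Hellinger distance}

We now define the information about a block that the two sequences will share. Fix $z$. Given a word of length $L$, list the contested digits as $y_1\leq\cdots\leq y_\ell$, each digit $x$ being repeated $\nu_x$ times. Let $t_1,\ldots,t_\ell$ be their positions, where the positions of equal digits are listed in a uniformly random order. Under $\Pt$, given $\nu$, the tuple $\mathbf t=(t_1,\ldots,t_\ell)$ is uniform among the tuples of distinct integers in $[1,L]$. Put also $t_0=0$ and $t_{-1}=L+1$.

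For $-1\leq i<j\leq\ell$ with $j\geq1$, say that $\mathbf t$ has \emph{type} $(i,j)$ if
$$
|t_i-t_j|\leq M,\qquad |t_{i'}-t_{j'}|>2M\quad\hbox{for all distinct }i',j'\in\{-1,\ldots,\ell\}\setminus\{j\}.
$$
In this case $\{i,j\}$ is the only pair at distance at most $M$, so a tuple has at most one type. The type is unchanged if $t_j$ is replaced by any $t\in[1,L]$ with $0<|t-t_i|\leq M$, and there are at least $M$ such $t$.

The \emph{record} $\Phi$ of the word is $(\nu,\mathbf t)$ if $\mathbf t$ has no type. If $\mathbf t$ has type $(i,j)$, the record consists of $\nu$, the pair $(i,j)$, and all coordinates of $\mathbf t$ except $t_j$. In either case,
\begin{equation}\label{eq:record}
\hbox{$\Phi$ determines $\nu$ and the positions of all but at most one of the contested digits.}
\end{equation}

\begin{lem}\label{lem:hell}
If $\beta(z)\leq M^{-2}$, then for every $h\in\cH$
$$
\sum_{\phi}\Big(\sqrt{\Pn_h(\Phi=\phi)}-\sqrt{\Pt(\Phi=\phi)}\Big)^2\leq\frac{Cd^2}{M^2}.
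$$
\end{lem}

\pf Call $\nu$ \emph{regular} if $|\sum_x\nu_x-L\vep|\leq\sqrt{L\vep}\log n$ and $\ell\leq n^{0.03}$. By Lemma \ref{lem:conc}, the first condition fails with negligible probability under both laws. Where it holds, Lemma \ref{lem:local} with no prescribed position shows that the $\Pn_h$-probability of each $\nu$ is at most twice its $\Pt$-probability. Since $\beta(z)\leq M^{-2}$, the vector $\nu$ is irregular with probability $O(M^{-2})$ under both laws.

Prescribe a regular $\nu$ and the values $(t_j)_{j\in I}$, for some $I\subset\{1,\ldots,\ell\}$. The probability of this outcome is that of an event $E$ as in Lemma \ref{lem:local}, times a factor coming from the random ordering. This factor is the same for both laws. So Lemma \ref{lem:local} bounds the likelihood ratio of $(\nu,(t_j)_{j\in I})$.

Call a record \emph{good} if $\nu$ is regular and, in addition, either $\mathbf t$ has a type or all distances among $t_{-1},\ldots,t_\ell$ exceed $d$. We claim that
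\begin{equation}\label{eq:good}
\Pn_h(\Phi=\phi)=\big(1+O(d/M)\big)\,\Pt(\Phi=\phi)\quad\hbox{for good }\phi .
\end{equation}
If there is no type, this is Lemma \ref{lem:local}. For type $(i,j)$, the likelihood ratio of $\phi$ is the average of that of $(\nu,\mathbf t)$ over at least $M$ values of $t_j$. At most $2d$ of these values produce a short gap. They produce only one, so their ratios are $O(1)$. The other ratios are $1+O(d/M)$. This proves (\ref{eq:good}).

Suppose that $\nu$ is regular but the record is not good. Then $|t_i-t_j|\leq d$ for some $i<j$, and necessarily $j\geq1$. As $\mathbf t$ does not have type $(i,j)$, we also have $|t_{i'}-t_{j'}|\leq2M$ for some pair $\{i',j'\}$ not containing $j$. Fix $\nu$ and these indices. Choosing $t_j$ last, we see that the conditional $\Pt$-probability of the two inequalities is $O(dM/L^2)$. They involve at most four coordinates of $\mathbf t$, and four positions create at most four short gaps. So Lemma \ref{lem:local}, with only these positions prescribed, shows that passing to $\Pn_h$ costs a bounded factor. Summing over $\nu$ and the indices, this case has probability
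$$
O(n^{0.12}dM/L^2)=O(M^{-2})
$$
under both laws.

The records that are not good therefore contribute $O(M^{-2})$ to the sum in the lemma. By (\ref{eq:good}), the good ones contribute $O(d^2/M^2)$. \qed

\subsection{Proof of part (1)}\label{sec:coupling}

{\sc Construction}: Start with initial segments of $a$ and $b$ that have the correct laws and whose common length is a large power of $2$. Suppose that the first $n$ terms of both sequences have been chosen. Let $\Pn_h$ be the conditional law of the later terms of $a$ given its first $n$ terms, and put $z^{(1)}=(N_n(x,b))_{x\geq M}$.

Cut a word of length $n$ into $J=n/L$ blocks, with count vectors $\nu^{(1)},\ldots,\nu^{(J)}$. Let $\Phi_j$ be the record of the $j$-th block with respect to
$$
z^{(j)}:=z^{(1)}+\nu^{(1)}+\cdots+\nu^{(j-1)},
$$
using independent random orderings in different blocks. The vector $z^{(j)}$ is determined by the earlier records. Let $\mathsf P$ and $\mathsf Q$ be the laws of $(\Phi_1,\ldots,\Phi_J)$ under $\Pn_h$ and $\Pt$. Let $\mathcal E$ be the event that $\beta(z^{(j)})>M^{-2}$ for some $j\leq J$.

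Under $\mathsf P$, given the earlier records, the $j$-th block follows a mixture of the laws $\Pn_{h'}$, $h'\in\cH$. By convexity, Lemma \ref{lem:hell} holds for such mixtures. Define a law $\mathsf P'$ by drawing $\Phi_j$ from its conditional law under $\mathsf P$ if $\beta(z^{(j)})\leq M^{-2}$, and from its conditional law under $\mathsf Q$ otherwise. Summing successively over $\phi_J,\ldots,\phi_1$, we obtain
$$
\sum\sqrt{\mathsf P'\mathsf Q}\geq(1-Cd^2/M^2)^J .
$$
The total variation distance between $\mathsf P'$ and $\mathsf Q$ is at most $(1-(\sum\sqrt{\mathsf P'\mathsf Q})^2)^{1/2}$. Since $\mathsf P=\mathsf P'$ outside $\mathcal E$, it follows that
$$
d_{TV}(\mathsf P,\mathsf Q)=\sum(\mathsf Q-\mathsf P)_+\leq\mathsf Q(\mathcal E)+\frac{C\sqrt J\,d}{M}
\leq\mathsf Q(\mathcal E)+Cn^{-0.0005}(\log n)^2 .
$$
By Lemma \ref{lem:few} and Markov's inequality, the average of $\mathsf Q(\mathcal E)$ over the first $n$ terms of $b$ is negligible.

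Choose two sequences of records by a maximal coupling of $\mathsf P$ and $\mathsf Q$. Then choose the terms of $a$ and $b$ in $(n,2n]$ from $\Pn_h$ and $\Pt$, conditioned on the respective records. Repeat with $2n$ in place of $n$. The resulting sequences have laws $\Pn$ and $\Pt$. The failure probabilities are summable over the powers of $2$. So almost surely the two sequences of records coincide for all powers $n\geq n_0$, for some random $n_0$.

\medskip
{\sc Large digits}: Let $n$ be so large that $M$ exceeds the first $n_0$ terms of both sequences. A digit $x\geq M$ does not occur up to time $n_0$, and it is large at all the stages from $n_0$ to $n$. It therefore has the same count in $a$ and in $b$ in every block of these stages. Consequently, at stage $n$ the vectors $z^{(j)}$ are the true counts for both sequences.

Let $t\in(n,2n]$ and $k\geq1$. A large digit in $S_{t,k}(a)\triangle S_{t,k}(b)$ must cross the level $k$ in the block containing $t$. If there were two such digits, both would be contested. By (\ref{eq:record}), one of them would occupy the same positions of this block in $a$ and in $b$. Its two counts at time $t$ would be equal, which is a contradiction. So the symmetric difference contains at most one large digit.

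\medskip
{\sc Small digits}: Split $\{x>3M\}$ greedily into $O(M^2)$ sets $D$ with $\pi_{3M}\leq\pi_D\leq3\pi_{3M}$. Apply Lemma \ref{lem:conc} with $v=\log n$ to these sets and to the singletons $\{x\}$, $x\leq3M$. Note that $3\pi_{3M}\sim\pi_M/3$. By the Borel--Cantelli lemma, almost surely, for all large $n$, all $t\in(n,2n]$ and both sequences,
\begin{gather*}
N_t(x)\in I_x:=\big[t\pi_x-\sqrt{t\pi_x}\log n,\ t\pi_x+\sqrt{t\pi_x}\log n\big]\quad(x\leq3M),\\
N_t(x)>t\pi_M/2\quad(x<M),\qquad N_t(x)<t\pi_M/2\quad(x>3M).
\end{gather*}
The intervals $I_x$, $x\leq3M$, are pairwise disjoint. Indeed, $t(\pi_x-\pi_{x+1})\geq ct/x^3$, the length of $I_x$ is $O(\sqrt t\log n/x)$, and $M^2\log n=o(\sqrt n)$.

If $k\leq t\pi_M/2$, every $x<M$ lies in both $S_{t,k}(a)$ and $S_{t,k}(b)$, and the previous step gives (\ref{eq:main}) at time $t$. If $k>t\pi_M/2$, an element $x$ of the symmetric difference satisfies $x\leq3M$ and $k\in I_x$. There is at most one such $x$. \qed

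\subsection{Proof of part (2)}

Let $D_N(\om):=\sharp\{n\leq N:R_{n+2}(\om)=R_n(\om)+2\}$, which counts how often two new values arrive in succession. If $R_n(a)=R_n(b)$ for all large $n$, then $D_N(a)-D_N(b)$ is bounded. So part (2) follows from the next lemma.

\begin{lem}\label{lem:pairs}
The ratio $D_N/\log N$ tends to $\pi/4$ almost surely under $\Pn$, and to $\pi/(4\log2)$ almost surely under $\Pt$.
\end{lem}

\pf We use L\'evy's conditional Borel--Cantelli lemma \cite[Ch.~4]{Du}: for events $E_n\in\mathcal F_{n+1}$, almost surely the series $\sum1_{E_n}$ and $\sum\mathrm{Prob}(E_n\mid\mathcal F_n)$ converge or diverge together, and if they diverge, the ratio of their partial sums tends to $1$.

For the first assertion we may work with Lebesgue measure, which is equivalent to $\mu$. Let $\mathcal F_n$ be generated by $a_1,\ldots,a_n$, and put $s_0=0$ and $s_n=1/(a_n+s_{n-1})$. Given $\mathcal F_n$, the digit $a_{n+1}$ equals $x$ with probability $P_x(s_n)$. Almost surely $(s_n)$ is equidistributed with respect to $\mu$; see \cite[Chs.~1 and 4]{IK}. Hence $w_n:=(1+s_n)\log2$ has Ces\`aro limit $1$. By partial summation,
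\begin{equation}\label{eq:abel}
\sum_{n\leq N}w_nv_n\sim\sum_{n\leq N}v_n\quad\hbox{for every non-increasing $v_n\geq0$ with }\sum v_n=\infty .
\end{equation}

Let $U_n=\sum_{x\notin S_{n,1}}\pi_x$, a non-increasing sequence. By Lemma \ref{lem:conc}, almost surely every $x\notin S_{n,1}$ exceeds $n^{1/3}$ for large $n$. So the conditional probability that $a_{n+1}$ is new is $(1+o(1))w_nU_n$. L\'evy's lemma, (\ref{eq:abel}) and (\ref{eq:WX}) give $\sum_{n\leq N}U_n\sim R_N\sim\kappa\sqrt N$. By monotonicity, $U_n\sim\kappa/(2\sqrt n)$. In particular $\pi_x=O(n^{-2/3})=o(U_n)$ for $x\notin S_{n,1}$. Thus the conditional probability of $R_{n+2}=R_n+2$ given $\mathcal F_n$ is
$$
\sum_{x\notin S_{n,1}}P_x(s_n)\sum_{y\notin S_{n,1}\cup\{x\}}P_y\Big(\frac1{x+s_n}\Big)
\sim(\log2)\,w_nU_n^2\sim\frac{\pi w_n}{4n}.
$$
Apply L\'evy's lemma to even and odd $n$ separately, add the results, and use (\ref{eq:abel}). This gives $D_N\sim(\pi/4)\log N$.

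Under $\Pt$ we also have $R_N\sim\kappa\sqrt N$ by \cite{Ka}, and the same argument gives $U_n\sim\kappa/(2\sqrt n)$. The conditional probability of two successive new values is now $(1+o(1))U_n^2\sim\pi/(4n\log2)$. \qed

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:4}

\subsection{Reduction to the Poissonized model}

\begin{lem}\label{lem:poi}
A sequence $a$ with law $\Pn$ and the Poissonized model can be realized together so that almost surely
$$
\max_{k\leq n}|R_{n,k+}(a)-R^*_{n,k+}|=o(\log n).
$$
\end{lem}

\pf Take $a$ and $b$ from Theorem \ref{thm:1}(1). Attach the mark $b_i$ to the $i$-th point $\Gamma_i$ of an independent Poisson process of rate $1$. This realizes the Poissonized model, and $R_{n,k+}(b)=R^*_{\Gamma_n,k+}$. Almost surely $|\Gamma_n-n|\leq v:=\sqrt{n\log n}$ for large $n$.

The variable $R^*_{n+v,k+}-R^*_{n-v,k+}$ is a sum of independent indicators. By (\ref{eq:rate}), its mean is $O(\sqrt{\log n})$ uniformly in $k\leq n$. By (\ref{eq:chern}), for each fixed $\delta>0$ it exceeds $\delta\log n$ with negligible probability. The Borel--Cantelli lemma finishes the proof. \qed

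\subsection{Proof of Theorem \ref{thm:2}}

For $G_n=R_{n,k+}$ and $G_n=R_{n,k}$, the law (\ref{eq:LIL}) now follows from (\ref{eq:mean}) and the results of \cite{BIK,IKo}. The ratios in (\ref{eq:WX}) require linear combinations, so we give a direct proof. As in those papers, it uses disjoint sets of digits for the lower bound and chaining for the upper bound. Constants may depend on $\varphi$.

The sum $G_n=\sum_k(\varphi(k)-\varphi(k-1))R_{n,k+}$ has boundedly many terms. By Lemma \ref{lem:poi} and (\ref{eq:mean}), almost surely
$$
G_n-m_\varphi\sqrt n=X(n)+o(\log n),\qquad
X(t):=\sum_{x\geq1}\big(\varphi(N_t^*(x))-\E\varphi(N_t^*(x))\big).
$$
The summands of $X(t)$ are independent, centred and uniformly bounded. By (\ref{eq:sum}), $\mathrm{Var}\,X(t)=\sigma^2\sqrt t+O(1)$, where $\sigma=\sigma_\varphi$. This gives the central limit theorem.

Put $\psi(t)=t^{1/4}\sqrt{2\log\log t}$, and $t_j=\rho^j$ with $\rho>1$. Let $Y_j$ be a sub-sum of $X(t_j)$ with variance $(s^2+o(1))\sqrt{t_j}$, where $s>0$. For $\gamma>0$ the Berry--Esseen theorem gives
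\begin{equation}\label{eq:BE}
\mathrm{Prob}\big(\pm Y_j>\gamma\psi(t_j)\big)=j^{-\gamma^2/s^2+o(1)}+O(\rho^{-j/4}).
\end{equation}
This is summable in $j$ if $\gamma>s$, and not summable if $\gamma<s$. Since $\varphi$ may be replaced by $-\varphi$, it suffices to treat the plus sign in (\ref{eq:LIL}).

\medskip
{\sc Lower bound}: Let $\rho$ be a large integer. Let $Y_j$ be the part of $X(t_j)$ coming from the $x$ with $\rho^{-1/2}<t_j\pi_x\leq\rho^{1/2}$. These sets of digits are disjoint, so the $Y_j$ are independent. By (\ref{eq:sum}), $\mathrm{Var}\,Y_j\sim s_\rho^2\sqrt{t_j}$, where $0<s_\rho<\sigma$ and $s_\rho\to\sigma$ as $\rho\to\infty$. Apply (\ref{eq:BE}) to $Y_j$ and to $X(t_j)-Y_j$. The two Borel--Cantelli lemmas give, almost surely,
$$
\limsup_{j\to\infty}\frac{X(t_j)}{\psi(t_j)}\geq s_\rho-\sqrt{\sigma^2-s_\rho^2}.
$$
The right side tends to $\sigma$ as $\rho\to\infty$.

\medskip
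{\sc Upper bound}: Let $1<\rho<2$. By (\ref{eq:BE}), $\limsup_jX(t_j)/\psi(t_j)\leq\sigma$ almost surely. The process $X$ is a finite linear combination of the processes $X_k(t)=R^*_{t,k+}-\E R^*_{t,k+}$. As $\rho$ may be taken arbitrarily close to $1$, it suffices to show that for fixed $k$, almost surely, for large $j$,
\begin{equation}\label{eq:osc}
\sup_{t_j\leq t\leq t_{j+1}}|X_k(t)-X_k(t_j)|\leq C\sqrt{\rho-1}\,\psi(t_j).
\end{equation}

Let $V\sim2k\kappa r_k(\sqrt\rho-1)\sqrt{t_j}$ be the increase of $\E R^*_{t,k+}$ over $[t_j,t_{j+1}]$. Let $I$ be the least integer with $2^I\geq\sqrt V$, and let $y=3\sqrt{\log j}$. For $0\leq i\leq I$, cut $[t_j,t_{j+1}]$ into $2^i$ intervals, on each of which the mean increases by $2^{-i}V$. The increment of $X_k$ over such an interval is a sum of independent centred indicators, of variance at most $2^{-i}V$. For large $j$ we have $y2^{-i/4}\sqrt V\leq2^{-i}V$. So by Bernstein's inequality, the increment exceeds $y2^{-i/4}\sqrt V$ in modulus with probability at most $2\exp(-y^22^{i/2}/3)$. The sum of these probabilities over all $i$ and all intervals is $O(j^{-3})$.

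Hence almost surely, for large $j$, we have $|X_k(t)-X_k(t_j)|\leq Cy\sqrt V$ at all endpoints $t$ of the finest intervals. Both $R^*_{t,k+}$ and its mean increase with $t$, so the points in between add at most $2^{-I}V\leq\sqrt V$. This proves (\ref{eq:osc}). \qed

\subsection{Proof of Theorem \ref{thm:3}}

Put $\lam_k=\kappa r_k\sqrt n\asymp\sqrt n\,k^{-3/2}$. For $k\leq n^{1/3}$, the variable $R^*_{n,k+}$ is a sum of independent indicators with mean $2k\lam_k+O(1)\geq cn^{1/3}$. Bernstein's inequality, the Borel--Cantelli lemma and Lemma \ref{lem:poi} show that almost surely $R_{n,k+}\sim2k\lam_k$, uniformly in $k\leq n^{1/3}$. In this range, both $R_{n,k}/(r_kR_n)$ and $2kR_{n,k}/R_{n,k+}$ therefore equal $(1+o(1))R_{n,k}/\lam_k$, uniformly in $k$.

\medskip
{\sc Sufficiency}: If $K_n=o(n^{1/3}(\log n)^{-2/3})$, then $\min_{k\leq K_n}\lam_k/\log n\to\infty$. Fix $0<\delta<1$. By (\ref{eq:mean}) and Bernstein's inequality, the event $|R^*_{n,k}-\lam_k|>\delta\lam_k$ has probability at most $2e^{-c\delta^2\lam_k}$. This is negligible uniformly in $k\leq K_n$. The Borel--Cantelli lemma and Lemma \ref{lem:poi} give (\ref{eq:unif}).

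\medskip
{\sc Necessity}: Otherwise there is $\delta\in(0,1)$ such that $K_n\geq K:=\lfloor\delta n^{1/3}(\log n)^{-2/3}\rfloor$ for infinitely many $n$. For $K/2\leq k\leq K$ we have $\lam_k\asymp\log n$, with constants depending on $\delta$. Choose at least $K^{1/3}/5$ such integers $k$, at mutual distances at least $2K^{2/3}$, and put
$$
Y_k:=\sharp\{x:|n\pi_x-k|<K^{2/3},\ N_n^*(x)=k\}\leq R^*_{n,k}.
$$
The $Y_k$ involve disjoint sets of digits, so they are independent.

The gamma distribution with parameter $k-\frac12$ has mass $1-o(1)$ within $K^{2/3}$ of $k$. So (\ref{eq:sum}) gives $\E Y_k\sim\lam_k$, uniformly in $k$. Each indicator in $Y_k$ has mean $O(K^{-1/2})$. By Le Cam's inequality \cite{LC}, the total variation distance from $Y_k$ to the Poisson law of the same mean is at most the sum of the squares of these means. This sum is $O(K^{-1/2}\log n)=O(n^{-1/7})$.

Fix a small $\gamma>0$. By Stirling's formula, this Poisson law gives $[(1+\gamma)\lam_k,\infty)$ a mass of at least $\exp(-\gamma^2\lam_k-o(\log n))$. This is at least $2n^{-1/20}$ if $\gamma$ is small enough in terms of $\delta$. Consequently, the probability that $Y_k<(1+\gamma)\lam_k$ for all the chosen $k$ is at most
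$$
\exp(-n^{-1/20}K^{1/3}/5),
$$
which is negligible because $K^{1/3}\geq n^{1/10}$. By the Borel--Cantelli lemma and Lemma \ref{lem:poi}, almost surely
$$
\max_{K/2\leq k\leq K}R_{n,k}/\lam_k\geq1+\gamma/2\quad\hbox{for all large }n .
$$
Since $K\leq K_n$ infinitely often, both relations in (\ref{eq:unif}) fail. \qed

\end{document}
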